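# Doob's representation theorem in Banach spaces and martingale cotype 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yaroslavtsev proved that a cylindrical continuous local martingale with absolutely continuous covariation, on a Banach space $X$ with separable dual, is a Brownian integral of a possibly unbounded integrand. We remove the hypothesis on $X$. We then determine exactly the spaces in which $X$-valued martingales always have bounded-operator-valued integrands: they are the spaces of martingale cotype 2. In these spaces the integrand is automatically $\gamma$-radonifying and locally square integrable. In every other space, a generic bounded martingale of one real Brownian motion has no bounded or closed integrand, even after a time change. We also characterize the spaces in which the time-change theorem holds for square-integrable cylindrical martingales.

## 1. Introduction

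### 1.1. Setting

All vector spaces are real, and filtrations satisfy the usual conditions. Unless stated otherwise, continuous-time local martingales are continuous and start at $0$.

Let $\mathcal M$ be the space of real local martingales, with the topology of uniform convergence on compacts in probability (ucp). Let $\mathcal M_{ac}$ be the set of those whose bracket is a.s. absolutely continuous. A linear map $M:E\to\mathcal M$ has *absolutely continuous covariation* (a.c.c.) if $M(E)\subset\mathcal M_{ac}$.

A *cylindrical local martingale* on a Banach space $X$ is a continuous linear map $X^*\to\mathcal M$. An $X$-valued local martingale $M$, always assumed strongly measurable, defines one by $Mx^*=\langle M,x^*\rangle$.

A *cylindrical Brownian motion* on $H=\ell^2(I)$ is a family $W=(W^i)_{i\in I}$ in $\mathcal M$ with $[W^i,W^j]_t=\delta_{ij}t$. Let $\Lambda(H)$ be the space of predictable, separably valued, $H$-valued processes with a.s. locally square integrable paths. For $g\in\Lambda(H)$, write $g\cdot W$ for the real-valued Itô integral. For an $\mathcal L(H,X)$-valued process $\Phi$, the formula $M=\int\Phi\,dW$ means
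$$\Phi^*x^*\in\Lambda(H)\quad\text{and}\quad Mx^*=(\Phi^*x^*)\cdot W\qquad(x^*\in X^*).$$
For $X$-valued $M$ in a UMD space, this agrees with the usual stochastic integral [NVW, Theorem 5.9].

In a *closable representation*, $\Phi^*$ is replaced by closable operators $\Gamma(t,\omega)$ from linear subspaces of $X^*$ into $H$. For each fixed $x^*$, the process $\Gamma x^*$ need only be defined $dt\otimes\mathbb P$-a.e. This includes both bounded integrands and the closed-operator representations of [Y].

An *extension* is a filtered probability space with a measure-preserving map to the original one, under which adaptedness and the martingale property are preserved. The only extensions we construct are products with independent Brownian motions.

A *time change* for $M$ is a nondecreasing right-continuous family of finite stopping times $\tau_s\to\infty$ such that each $Mx^*$ is a.s. constant on all intervals $[\tau_{s-},\tau_s]$, where $\tau_{0-}=0$.

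Let $(\gamma_i)$ be independent standard Gaussian variables on an auxiliary space $\Omega'$, with expectation $\mathbb E'$. For separable $H$ with orthonormal basis $(e_i)$, the space $\gamma(H,X)$ consists of the operators $\Phi$ for which $\sum_i\gamma_i\Phi e_i$ converges in $L^2(\Omega';X)$. The norm of this sum is $\|\Phi\|_\gamma$.

Finally, $X$ has *martingale cotype 2* with constant $C$ if every $X$-valued $L^2$-martingale $(f_k)_{k=0}^n$ satisfies
$$\sum_{k=1}^n\mathbb E\|f_k-f_{k-1}\|^2\le C^2\,\mathbb E\|f_n\|^2. \tag{1}$$

### 1.2. Previous results

Doob [Do] proved that every element of $\mathcal M_{ac}$ is a Brownian integral on an extension. The Hilbert space version is due to Lépingle and Ouvrard; see [DZ]. In Banach spaces there are two kinds of results.

The first kind gives bounded integrands under an additional hypothesis on the martingale.

- Dettweiler [De] gave sufficient conditions that are also necessary in Hilbert spaces. (I rely here on the description in [Y].)
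- Ondreját [O1, O2] assumes that the covariation is already generated by a bounded-operator-valued process. Hypotheses of this kind also appear in the UMD theorem of Ondreját and Veraar [OV, Theorem 5.1], and in the 2026 theorem of Cambronero, Campos, Fonseca-Mora and Mena [CCFM].
- Veraar and Yaroslavtsev [VY] assume that a cylindrical quadratic variation is finite.

The second kind assumes only a.c.c., but gives no bound on the integrand. For $X^*$ separable, Yaroslavtsev [Y, Theorem 3.17] represents every cylindrical local martingale with a.c.c. using possibly discontinuous linear maps $X^*\to H$. Under the same hypothesis on $X$, he shows that a time change always produces a.c.c. [Y, Theorem 3.21]. He also constructs a *cylindrical* martingale with no closed-operator representation [Y, Example 3.15].

For deterministic integrands, it is known that every stochastically integrable function is square integrable precisely when $X$ has ordinary cotype 2; see [RS] and the discussion in [OV, Section 5].

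### 1.3. New results

First, the main theorem of [Y] needs neither separability nor continuity.

**Theorem A.** *Let $E$ be any vector space and $M:E\to\mathcal M$ a linear map.*

1. *$M$ has a.c.c. if and only if, on an extension, there are a cylindrical Brownian motion $W$ on a Hilbert space $H$ and linear maps $G(t,\omega):E\to H$ such that $Gx\in\Lambda(H)$ and $Mx=(Gx)\cdot W$ for all $x\in E$.*
2. *If $M(E)$ is separable, one can take $H=\ell^2$ in part 1. Moreover, any $M$ with separable range has a continuous, strictly increasing time change $\tau$ such that $M\circ\tau$ has a.c.c.*
3. *For a local martingale with values in an arbitrary Banach space $X$, the range $M(X^*)$ is separable.*

The main result is the following dichotomy. We write $\pi=(t_k)$ for a deterministic partition of an interval, and $|\pi|$ for its mesh.

**Theorem B.** *Let $X$ be a Banach space.*

**(I)** *Suppose $X$ has martingale cotype 2 with constant $C$. Let $M$ be an $X$-valued local martingale with a.c.c. Then, on an extension, $M=\int\Phi\,dW$ with $H=\ell^2$ and a predictable $\gamma(H,X)$-valued process $\Phi$. For every $T$, along partitions of $[0,T]$,*
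$$\lim_{|\pi|\to0}\sum_k\|M_{t_k}-M_{t_{k-1}}\|^2=\int_0^T\|\Phi_t\|_\gamma^2\,dt<\infty\quad\text{in probability}. \tag{2}$$
*If $M$ is an $L^2$-martingale, then*
$$\mathbb E\int_0^T\|\Phi_t\|_\gamma^2\,dt\le C^2\,\mathbb E\|M_T\|^2. \tag{3}$$
*For $W$ one may use any cylindrical Brownian motion on a separable Hilbert space with respect to which all $Mx^*$ are stochastic integrals.*

**(II)** *Suppose $X$ does not have martingale cotype 2. Let $(\mathcal F_t)$ be the filtration of one real Brownian motion, and let $2\le p\le\infty$. For $\xi\in L^p(\mathcal F_1;X)$, put $M^\xi_t=\mathbb E[\xi\mid\mathcal F_t]-\mathbb E\xi$. This is a continuous martingale with a.c.c. For all $\xi$ in a dense $G_\delta$ subset of $L^p(\mathcal F_1;X)$:*

- *(i) no time change of $M^\xi$ has a closable representation, on any extension;*
- *(ii) on every interval $[a,b]\subset[0,1]$ with $a<b$, the sums $\sum_k\|M^\xi_{t_k}-M^\xi_{t_{k-1}}\|^2$ tend to $\infty$ in probability as $|\pi|\to0$.*

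**Corollary.** *For a Banach space $X$, the following are equivalent.*

- *(a) $X$ has martingale cotype 2.*
- *(b) Every $X$-valued local martingale with a.c.c. equals $\int\Phi\,dW$ on an extension, for some $\mathcal L(H,X)$-valued $\Phi$.*
- *(c) Every $X$-valued local martingale has such a representation after a time change.*
- *(d) Every bounded $X$-valued martingale in the filtration of a real Brownian motion $B$ equals $\int\phi\,dB$ for some $X$-valued $\phi$.*
- *(e) Every martingale as in (d) has a closable representation after a time change, on an extension.*

*Proof.* Theorem B(I) shows that (a) implies (b). Combined with Theorem A it gives (c). Combined with Itô's scalar representation theorem, and with $W=B$, it gives (d). Each of (b), (c), (d) implies (e). Finally, (e) implies (a) by Theorem B(II) with $p=\infty$. ∎

Thus Doob's theorem holds, with no additional hypothesis, in $L^p$ and in the Schatten classes $S^p$ for $1<p\le2$. It fails in the UMD spaces $\ell^p$ and $L^p(0,1)$ for $2<p<\infty$. It also fails in $\ell^1$ and $L^1(0,1)$, although these have ordinary cotype 2.

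In contrast with Theorem A(1), the cylindrical time-change theorem does need a hypothesis on $X$. Let $\mathcal H^2\subset\mathcal M$ be the Hilbert space of $L^2$-bounded martingales.

**Theorem C.** *For a Banach space $X$, the following are equivalent.*

- *(a) Every bounded linear map $M:X^*\to\mathcal H^2$, on any filtered probability space, has a time change $\tau$ such that $M\circ\tau$ has a.c.c.*
- *(b) Every bounded operator from $X^*$ into a Hilbert space has separable range.*

*These conditions fail for the separable space $C[0,1]$. They hold for $\ell^p(I)$, for every set $I$ and $1<p<2$.*

### 1.4. Quoted results

Besides standard scalar stochastic calculus [Ka, RY], we use the following facts.

**(F1)** $N_n\to0$ in $\mathcal M$ if and only if $[N_n]_T\to0$ in probability for every $T$ [Ka, Proposition 17.6]. Since $[g\cdot W]=\int_0^\cdot\|g\|^2dt$ and $\Lambda(H)$ is complete for the corresponding convergence, the space $\mathcal I(W)=\{g\cdot W:g\in\Lambda(H)\}$ is closed in $\mathcal M$.

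**(F2)** If $\tau$ is a time change for $N,N'\in\mathcal M$, then $N\circ\tau$ and $N'\circ\tau$ are local martingales for $(\mathcal F_{\tau_s})$, with covariation $[N,N']\circ\tau$ [Ka, Theorem 17.24]. Also, $N$ and $[N]$ a.s. have the same intervals of constancy [RY, Chapter IV].

**(F3)** (Pisier [P1]; see also [P2].) A Banach space has martingale cotype 2 as soon as (1) holds, with some constant, for all *dyadic* martingales
$$f_k=\sum_{i\le k}\varepsilon_i\,v_i(\varepsilon_1,\dots,\varepsilon_{i-1}),$$
where the $\varepsilon_i$ are independent symmetric signs. Such a space has an equivalent uniformly convex norm, and hence is reflexive.

**(F4)** An $L^2$-bounded discrete martingale in a reflexive space converges in $L^2$ [P2].

## 2. Proof of Theorem A

We use the classical Kunita–Watanabe orthogonalization and Doob's completion by independent noise, carried out transfinitely. The countable case of the next lemma is [Y, Lemma B.2].

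**Lemma 1.** *Let $\kappa$ be an ordinal and $(N_\alpha)_{\alpha<\kappa}\subset\mathcal M_{ac}$. On an extension there is a cylindrical Brownian motion $W$ on $\ell^2(\kappa)$ such that $N_\alpha\in\mathcal I(W)$ for all $\alpha$.*

*Proof.* Adjoin independent Brownian motions $(B^\alpha)_{\alpha<\kappa}$, independent of the original space. We recursively construct mutually orthogonal Brownian motions $W^\alpha$ with two properties: $[W^\alpha,B^\eta]=0$ for $\eta>\alpha$, and $N_\alpha$ is an integral with respect to $(W^\beta)_{\beta\le\alpha}$.

Suppose $W^\beta$ has been constructed for all $\beta<\alpha$. Let $a$ be a predictable density of $[N_\alpha]$. By the Kunita–Watanabe inequality, $[N_\alpha,W^\beta]$ has a predictable density $g_\beta$ with $g_\beta^2\le a$. For every finite set $J$ of indices below $\alpha$,
$$\Big[N_\alpha-\sum_{\beta\in J}g_\beta\cdot W^\beta\Big]=\int_0^\cdot\Big(a-\sum_{\beta\in J}g_\beta^2\Big)dt .$$
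Hence $\sum_{\beta\in J}g_\beta^2\le a$ almost everywhere, and so
$$\sum_{\beta<\alpha}\mathbb E\int_0^\infty e^{-t}\frac{g_\beta^2}{1+a}\,dt\le1 .$$
Thus all but countably many $g_\beta$ vanish a.e. Choosing suitable versions, we obtain $g=(g_\beta)\in\Lambda(\ell^2(\alpha))$ with $r:=a-\|g\|^2\ge0$.

Put $R=N_\alpha-\sum_{\beta<\alpha}g_\beta\cdot W^\beta$. Then $[R]=\int_0^\cdot r\,dt$. Moreover, $R$ is orthogonal to $W^\beta$ for $\beta<\alpha$ and to $B^\eta$ for $\eta\ge\alpha$. Define
$$W^\alpha=(1_{\{r>0\}}r^{-1/2})\cdot R+1_{\{r=0\}}\cdot B^\alpha .$$
Then $[W^\alpha]_t=t$, and $W^\alpha$ is orthogonal to $W^\beta$ for $\beta<\alpha$ and to $B^\eta$ for $\eta>\alpha$. Finally, $r^{1/2}\cdot W^\alpha=R$. This completes the recursion. ∎

By Lemma 1 and (F1), $\mathcal M_{ac}$ is a closed linear subspace of $\mathcal M$.

**Part 1.** A represented map clearly has a.c.c. Conversely, apply Lemma 1 to a well-ordered dense subset of $M(E)$. By (F1), $M(E)\subset\mathcal I(W)$. Choose an integrand $Gx$ for each $x$ in a Hamel basis of $E$, and extend linearly at every $(t,\omega)$.

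**Part 2.** Let $(N_n)_{n\ge1}$ be dense in $M(E)$. Using this sequence in part 1 gives $H=\ell^2$.

For the time change we use a variant of the clock in [Y]:
$$A_t=t+\sum_n2^{-n}\arctan[N_n]_t,\qquad \tau=A^{-1}.$$
The process $A$ is adapted, continuous and strictly increasing to $\infty$, and $\tau_s\le s$. Each function $2^{-n}\arctan([N_n]\circ\tau)$ is 1-Lipschitz. Hence $[N_n\circ\tau]$ is locally Lipschitz, and in particular absolutely continuous. The map $N\mapsto N\circ\tau$ is ucp-continuous, and $\mathcal M_{ac}$ is closed for the new filtration too. So $M\circ\tau$ has a.c.c.

**Part 3.** Almost all paths lie in one separable closed subspace, so we may assume that $X$ is separable. The unit ball of $X^*$ is then weak\* compact and metrizable. A weak\* convergent sequence in this ball converges uniformly on each compact set $\{M_t(\omega):t\le T\}$. So the image of the ball in $\mathcal M$ is compact, and $M(X^*)$ is separable. ∎

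## 3. Proof of Theorem B(I)

For a process $Y$, a partition $\pi$ of $[0,T]$ and a nonnegative function $q$, put
$$V_\pi(Y;q)=\Big(\sum_kq(Y_{t_k}-Y_{t_{k-1}})^2\Big)^{1/2}.$$
Let $H$ be separable. For $h=(h_1,\dots,h_m)\in H^m$, put
$$\rho(h)=\Big(\mathbb E'\max_{j\le m}\Big|\sum_i\gamma_i\,(h_j,e_i)\Big|^2\Big)^{1/2}.$$
This is a norm on $H^m$, and $\max_j\|h_j\|\le\rho(h)\le(\sum_j\|h_j\|^2)^{1/2}$.

**Lemma 2.** *Let $g=(g_1,\dots,g_m)\in L^2([0,T]\times\Omega;H^m)$ be predictable, and let $Y=(g_j\cdot W)_{j\le m}$. Then, as $|\pi|\to0$,*
$$V_\pi(Y;|\cdot|_\infty)\longrightarrow\Big(\int_0^T\rho(g_t)^2dt\Big)^{1/2}\quad\text{in }L^2(\Omega).$$

*Proof.* By the triangle inequality and the Itô isometry, both sides are 1-Lipschitz functions of $g$, from $L^2([0,T]\times\Omega;H^m)$ to $L^2(\Omega)$. So we may assume that $g$ is a bounded adapted step process. Put
$$D_k=|Y_{t_k}-Y_{t_{k-1}}|_\infty^2-\int_{t_{k-1}}^{t_k}\rho(g_t)^2dt .$$

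Suppose $(t_{k-1},t_k]$ lies in one step of $g$. Given $\mathcal F_{t_{k-1}}$, the increment of $Y$ is then centered Gaussian, with covariance matrix $(t_k-t_{k-1})\big((g_i,g_j)\big)_{i,j}$. Therefore
$$\mathbb E[D_k\mid\mathcal F_{t_{k-1}}]=0,\qquad \mathbb ED_k^2\le K(t_k-t_{k-1})^2,$$
where $K$ depends only on $g$. The sum of these $D_k$ has second moment at most $KT|\pi|$.

The number of remaining intervals is bounded independently of $\pi$, and for each of them $\mathbb E|D_k|=O(|\pi|)$. Hence $\sum_kD_k\to0$ in $L^1$. The inequality $|\sqrt u-\sqrt v|^2\le|u-v|$ finishes the proof. ∎

Now let $X$ and $M$ be as in (I). By Theorem A, on an extension there is a cylindrical Brownian motion $W$ on $\ell^2$ with $M(X^*)\subset\mathcal I(W)$. Fix any $W$ with this property, on any separable $H$, and write $Mx^*=g(x^*)\cdot W$.

Passing to a closed subspace that contains the paths, we may assume that $X$ is separable. By (F3) it is reflexive, so $X^*$ is separable. Let $D$ be a countable dense $\mathbb Q$-linear subspace of $X^*$, and enumerate its elements of norm at most one as $(x_j^*)$. Put
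$$q_m(x)=\max_{j\le m}|\langle x,x_j^*\rangle|,\qquad \rho_m=\rho\big(g(x_1^*),\dots,g(x_m^*)\big),\qquad\rho_\infty=\sup_m\rho_m .$$
Then $q_m\uparrow\|\cdot\|$ and $\rho_m\uparrow\rho_\infty$.

**Step 1: an a priori bound.** Suppose $M$ is an $L^2$-martingale. By Lemma 2 and (1),
$$\mathbb E\int_0^T\rho_m^2\,dt=\lim_{|\pi|\to0}\mathbb E\,V_\pi(M;q_m)^2\le C^2\,\mathbb E\|M_T\|^2 .$$
Monotone convergence gives
$$\mathbb E\int_0^T\rho_\infty^2\,dt\le C^2\,\mathbb E\|M_T\|^2. \tag{4}$$
For general $M$, let $\sigma_n=\inf\{t:\|M_t\|\ge n\}$. The bounded martingale $M^{\sigma_n}$ has integrands $1_{[0,\sigma_n]}g(x^*)$. Applying (4) to it shows that $\int_0^T\rho_\infty^2dt<\infty$ a.s.

**Step 2: the integrand.** There is a predictable set $A$ of full $dt\otimes\mathbb P$-measure on which $\rho_\infty<\infty$ and $x^*\mapsto g(x^*)$ is $\mathbb Q$-linear on $D$. On $A$ we have $\|g(x_j^*)\|\le\rho_\infty$ for all $j$. By rational scaling,
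$$\|g(x^*)\|\le\rho_\infty\|x^*\|\qquad(x^*\in D).$$
So, at each point of $A$, the map $g|_D$ extends to a bounded linear operator $G:X^*\to H$. Set $G=0$ off $A$, and define $\Phi=G^*:H\to X^{**}=X$.

The identity $Mx^*=(\Phi^*x^*)\cdot W$ holds for $x^*\in D$. It extends to all of $X^*$ by (F1), because $\|\Phi\|\le\rho_\infty$ is locally square integrable.

Fix a point of $A$, and let $\Sigma_n=\sum_{i\le n}\gamma_i\Phi e_i$. For fixed $m$, the numbers $\mathbb E'q_m(\Sigma_n)^2$ increase to $\rho_m^2$. Hence
$$\sup_n\mathbb E'\|\Sigma_n\|^2=\sup_m\sup_n\mathbb E'q_m(\Sigma_n)^2=\rho_\infty^2<\infty .$$
By (F4), $\Sigma_n$ converges in $L^2(\Omega';X)$. Thus $\Phi\in\gamma(H,X)$ and $\|\Phi\|_\gamma=\rho_\infty$. In particular, (4) is (3).

Each $\Phi e_i$ is predictable, by the Pettis measurability theorem. The process $\Phi$ is the pointwise limit in $\gamma(H,X)$ of its truncations to $\operatorname{span}(e_1,\dots,e_n)$, so it is predictable as a $\gamma(H,X)$-valued process.

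**Step 3: the quadratic variation.** By stopping, it suffices to prove (2) for bounded $M$. We first show that
$$\lim_{m\to\infty}\ \sup_\pi\big\|V_\pi(M;\|\cdot\|)-V_\pi(M;q_m)\big\|_{L^2}=0. \tag{5}$$

Put $r_m=\|\cdot\|-q_m\ge0$. Given $\epsilon>0$, choose a simple $\mathcal F_T$-measurable $\zeta$ with $\|M_T-\zeta\|_{L^2}\le\epsilon$. The martingale $N_t=\mathbb E[\zeta\mid\mathcal F_t]$ takes values in a finite-dimensional subspace $F$. It need not be continuous or start at $0$, since we only apply (1) to it.

By Dini's theorem,
$$\delta_m:=\sup\{r_m(y):y\in F,\ \|y\|\le1\}\longrightarrow0 .$$
Also, $r_m(y+z)\le\delta_m\|y\|+2\|z\|$ for $y\in F$ and $z\in X$. Applying (1) to $N$ and to $M-N$, we get, for every $\pi$,
$$\big\|V_\pi(M;\|\cdot\|)-V_\pi(M;q_m)\big\|_{L^2}\le\|V_\pi(M;r_m)\|_{L^2}\le C\delta_m\|\zeta\|_{L^2}+2C\epsilon .$$
This proves (5).

For fixed $m$, Lemma 2 gives $V_\pi(M;q_m)\to(\int_0^T\rho_m^2\,dt)^{1/2}$ in $L^2$. By (4), these limits converge in $L^2$ to $(\int_0^T\|\Phi\|_\gamma^2\,dt)^{1/2}$ as $m\to\infty$. Together with (5), this proves (2). ∎

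## 4. Proof of Theorem B(II)

We work on Wiener space, with coordinate process $B$. Throughout this section, $X$ does not have martingale cotype 2.

### 4.1. Fast martingales that stay small

Let $\mathcal U$ be the set of predictable processes that take finitely many values, all in the unit sphere of $X$. For $\phi\in\mathcal U$, the process $\phi\cdot B$ is an ordinary finite-dimensional Itô integral.

**Lemma 3.** *For every $\epsilon\in(0,1)$ there is $\phi\in\mathcal U$ such that*
$$\mathbb P\Big(\sup_{t\le1}\|(\phi\cdot B)_t\|<\epsilon\Big)>1-\epsilon .$$

*Proof.* Suppose this fails for some $\epsilon$. We deduce martingale cotype 2, using the good-$\lambda$ method of Burkholder and Gundy and a Skorokhod embedding.

Let $\phi\in\mathcal U$ and $Z=\phi\cdot B$. We claim that, for all $s\ge0$ and $h>0$,
$$\mathbb P\Big(\sup_{s\le t\le s+h}\|Z_t-Z_s\|<\epsilon\sqrt h\ \Big|\ \mathcal F_s\Big)\le1-\epsilon. \tag{6}$$
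To see this, choose a version of $\phi$ that is predictable for the uncompleted filtration. The Brownian motion $\tilde B_u=h^{-1/2}(B_{s+hu}-B_s)$ is independent of $\mathcal F_s$. Once the path up to time $s$ is fixed, the process $\tilde\phi_u=\phi_{s+hu}$, viewed as a functional of $\tilde B$, belongs to $\mathcal U$. For almost every initial path,
$$Z_{s+hu}-Z_s=\sqrt h\,(\tilde\phi\cdot\tilde B)_u .$$
This identity is clear for step integrands, and extends by the Itô isometry and Fubini's theorem. Our assumption, applied to $\tilde\phi$, gives (6).

Choose $n$ with $(1-\epsilon)^n\le1/4$, and put $\delta=\epsilon/(2\sqrt n)$. Let $\sigma$ be an integrable stopping time, and put $Z_\sigma^*=\sup_{t\le\sigma}\|Z_t\|$. Given $\lambda>0$, split $[\lambda,2\lambda]$ into $n$ intervals of length $h=\lambda/n$.

On $\{\sigma>2\lambda,\ Z_\sigma^*<\delta\sqrt\lambda\}$, the event in (6) occurs for each of these intervals, because $2\delta\sqrt\lambda=\epsilon\sqrt h$. Since $\{\sigma>\lambda\}\in\mathcal F_\lambda$, successive conditioning gives
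$$\mathbb P(\sigma>2\lambda)\le\mathbb P(Z_\sigma^*\ge\delta\sqrt\lambda)+\tfrac14\mathbb P(\sigma>\lambda).$$
Integrating over $\lambda$ yields
$$\mathbb E\sigma\le4\delta^{-2}\,\mathbb E(Z_\sigma^*)^2. \tag{7}$$

Now take a dyadic martingale $f_k=\sum_{i\le k}\varepsilon_iv_i$, $k\le K$. After an arbitrarily small perturbation, no $v_i$ takes the value $0$. Realize this martingale on Wiener space by setting $\sigma_0=0$ and, recursively,
$$\sigma_k=\inf\{t>\sigma_{k-1}:|B_t-B_{\sigma_{k-1}}|=\|v_k(\varepsilon_1,\dots,\varepsilon_{k-1})\|\},\qquad\varepsilon_k=\operatorname{sgn}(B_{\sigma_k}-B_{\sigma_{k-1}}).$$
By the strong Markov property, the $\varepsilon_k$ are independent symmetric signs, and $\mathbb E\sigma_K=\sum_k\mathbb E\|v_k\|^2$.

Let $\phi=v_k/\|v_k\|$ on $(\sigma_{k-1},\sigma_k]$, and let $\phi$ be a fixed unit vector elsewhere. Then $\phi\in\mathcal U$, and $Z^{\sigma_K}$ is a bounded martingale with terminal value $f_K$. By (7) and Doob's inequality,
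$$\sum_k\mathbb E\|f_k-f_{k-1}\|^2=\mathbb E\sigma_K\le16\,\delta^{-2}\,\mathbb E\|f_K\|^2 .$$
By (F3), $X$ has martingale cotype 2. This is a contradiction. ∎

Let $\mu=dt\otimes\mathbb P$ on $[0,1]\times\Omega$. For all $L\ge1$ and $\epsilon\in(0,1)$, there is a predictable process $\psi$ with finitely many values such that
$$\sup_{t\le1}\|(\psi\cdot B)_t\|\le\epsilon\ \text{ a.s.},\qquad\mu(\|\psi\|\ne L)\le\epsilon. \tag{8}$$
Indeed, apply Lemma 3 with $\epsilon/L$. Let $\sigma$ be the first time that $\|\phi\cdot B\|$ reaches $\epsilon/L$, and take $\psi=L1_{[0,\sigma]}\phi$.

### 4.2. A generic martingale has infinite speed

Let $\xi\in L^p(\mathcal F_1;X)$. Approximation by simple random variables and Doob's inequality show that $M^\xi$ has a continuous version. By Itô's representation theorem,
$$M^\xi x^*=g(\xi,x^*)\cdot B .$$
Here $g$ is bilinear, vanishes after time $1$, and satisfies $\|g(\xi,x^*)\|_{L^2(\mu)}\le\|\xi\|_{L^p}\|x^*\|$. In particular, $M^\xi$ has a.c.c.

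Define the *speed*
$$S(\xi)=\operatorname*{ess\,sup}_{\|x^*\|\le1}|g(\xi,x^*)|.$$
This is the least upper bound among $[0,\infty]$-valued measurable functions modulo $\mu$-null sets. It equals the supremum of a countable subfamily. The map $S$ is subadditive and absolutely homogeneous. For $\psi$ as in (8), we have $S((\psi\cdot B)_1)=\|\psi\|$.

**Lemma 4.** *The set of $\xi$ such that $S(\xi)=\infty$ $\mu$-a.e. is a dense $G_\delta$ in $L^p(\mathcal F_1;X)$.*

*Proof.* Its complement is $\bigcup_nK_n$, where
$$K_n=\{\xi:\mu(S(\xi)\le n)\ge1/n\}.$$
By Baire's theorem, it suffices to show that each $K_n$ is closed and has empty interior.

Let $\xi_k\in K_n$ converge to $\xi$. Choose $x_j^*$ in the unit ball with $S(\xi)=\sup_j|g(\xi,x_j^*)|$. After passing to a subsequence, $g(\xi_k,x_j^*)\to g(\xi,x_j^*)$ a.e. for every $j$. Then $S(\xi)\le n$ a.e. on $\limsup_k\{S(\xi_k)\le n\}$. This set has measure at least $1/n$, so $\xi\in K_n$.

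Next, fix any $\xi$ and $0<\epsilon<1/(2n)$. By (8), there is $\eta$ with $\|\eta\|_{L^\infty}\le\epsilon$ and $S(\eta)=3n$ on a set $A$ with $\mu(A^c)\le\epsilon$. For integers $l\neq l'$,
$$|l-l'|\,S(\eta)\le S(\xi+l\eta)+S(\xi+l'\eta).$$
Hence the sets $A\cap\{S(\xi+l\eta)\le n\}$, $l=1,\dots,2n$, are pairwise disjoint up to null sets. One of them has measure at most $1/(2n)$. For that $l$,
$$\mu(S(\xi+l\eta)\le n)\le\frac1{2n}+\epsilon<\frac1n .$$
So $\xi+l\eta\notin K_n$, while $\|l\eta\|_{L^p}\le2n\epsilon$. Since $\epsilon$ can be arbitrarily small, $K_n$ has empty interior. ∎

### 4.3. Consequences of infinite speed

Fix $\xi$ as in Lemma 4, and write $M=M^\xi$. Choose $x_j^*$ in the unit ball of $X^*$ such that the real-valued processes $g_j=g(\xi,x_j^*)$ satisfy
$$\sup_j|g_j|=\infty\qquad\mu\text{-a.e.} \tag{9}$$

**Proof of (ii).** For each $m$, the sums in (ii) dominate
$$\sum_k\max_{j\le m}|\langle M_{t_k}-M_{t_{k-1}},x_j^*\rangle|^2 .$$
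By Lemma 2 on $[a,b]$, with $H=\mathbb R$, these converge in probability to $\int_a^b\max_{j\le m}g_j^2\,dt$. By (9), this integral increases a.s. to $\infty$ as $m\to\infty$.

**Proof of (i).** Suppose that, on some extension, $\tau$ is a time change for $M$ and $\Gamma$ is a closable representation of $M\circ\tau$. Put $\theta=\tau\wedge1$. By (F2), (9) and Fubini's theorem, we can fix an outcome $\omega$ with the following properties:

- $\sup_j|g_j(t)|=\infty$ for a.e. $t\in[0,1]$;
- every $[Mx_j^*]$ is constant on all intervals $[\tau_{s-},\tau_s]$;
- for a.e. $u$, all $x_j^*$ belong to the domain of the closable operator $\Gamma_u$;
- for all $i,j,s$,
$$\int_0^{\theta_s}g_i(t)g_j(t)\,dt=\int_0^s(\Gamma_ux_i^*,\Gamma_ux_j^*)\,du .$$

By the first property, there is no nondegenerate subinterval of $[0,1]$ on which all the brackets $[Mx_j^*]$ are constant. By the second, $\theta$ is therefore continuous, with $\theta_0=0$. It reaches $1$ because $\tau_s\to\infty$. So the image of the measure $d\theta$ under $\theta$ is Lebesgue measure on $[0,1]$. It follows that
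$$\sup_j|g_j(\theta_u)|=\infty\quad\text{for }d\theta\text{-a.e. }u, \tag{10}$$
and that, as signed measures,
$$g_i(\theta_u)g_j(\theta_u)\,d\theta_u=(\Gamma_ux_i^*,\Gamma_ux_j^*)\,du. \tag{11}$$

Take $i=j$ in (11). On any Lebesgue-null Borel set, all the functions $g_j\circ\theta$ then vanish $d\theta$-a.e. By (10), such a set is $d\theta$-null. Thus $d\theta_u=w(u)\,du$ for some $w\ge0$ with $\int w=1$.

Consequently, there is a $u$ with $w(u)>0$ at which the numbers $c_j=\sqrt{w(u)}\,g_j(\theta_u)$ satisfy
$$\sup_j|c_j|=\infty,\qquad(\Gamma_ux_i^*,\Gamma_ux_j^*)=c_ic_j\quad\text{for all }i,j.$$
For $c_j\ne0$, put $y_j^*=x_j^*/c_j$. Then $(\Gamma_uy_i^*,\Gamma_uy_j^*)=1$ for all such $i,j$. So all the vectors $\Gamma_uy_j^*$ equal one and the same unit vector. But a subsequence of $(y_j^*)$ tends to $0$ in norm. Hence $\Gamma_u$ is not closable, which is a contradiction. ∎

## 5. Proof of Theorem C

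Kardaras [Kr, Section 1] notes that an uncountable family of martingales may have no common dominating clock. The proof identifies when this obstruction occurs for a bounded linear family indexed by $X^*$.

**(b) implies (a).** The range of $M$ is separable in $\mathcal H^2$, hence in $\mathcal M$ by Doob's inequality. Apply Theorem A(2).

**(a) implies (b).** Suppose $T:X^*\to\ell^2(I)$ is bounded and has nonseparable range. Then uncountably many of the functionals $x^*\mapsto(Tx^*)_i$ are nonzero. Keeping $\aleph_1$ of them and relabelling, we may assume that $I$ is an uncountable subset of $(0,1)$ and that all these functionals are nonzero.

Let $m_i$ be the law of a number in $[0,1]$ whose binary digits are independent and equal $1$ with probability $i$. These measures have no atoms. By the strong law of large numbers, they are carried by pairwise disjoint Borel sets $A_i$.

Take independent Brownian motions $B^i$, and put $N^i_t=B^i(m_i[0,t])$. In the usual augmentation of their joint filtration, the $N^i$ are orthonormal in $\mathcal H^2$. So
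$$Mx^*=\sum_i(Tx^*)_iN^i$$
defines a bounded map $X^*\to\mathcal H^2$. Its brackets are deterministic:
$$d[Mx^*]=\sum_i(Tx^*)_i^2\,m_i .$$

Suppose $\tau$ is a time change such that $M\circ\tau$ has a.c.c. For each $x^*$, the measure $d[Mx^*]$ is a.s. the image under $\tau$ of $d([Mx^*]\circ\tau)$. Indeed, if $s(t)=\inf\{s:\tau_s>t\}$, then $t\in[\tau_{s(t)-},\tau_{s(t)}]$, and so $[Mx^*]_{\tau_{s(t)}}=[Mx^*]_t$.

Define a probability measure on $\mathbb R_+$ by
$$\nu(A)=\mathbb E\int_0^\infty e^{-s}1_A(\tau_s)\,ds .$$
If $\nu(A)=0$, then $\tau^{-1}(A)$ is a.s. Lebesgue-null, and therefore $d[Mx^*](A)=0$ for every $x^*$. But $d[Mx^*](A_i)=(Tx^*)_i^2$ is positive for some $x^*$. Hence $\nu(A_i)>0$ for uncountably many disjoint sets $A_i$, which is impossible.

**The examples.** For $X=C[0,1]$, the map $m\mapsto(m\{t\})_{t\in[0,1]}$ is a contraction from $X^*$ into $\ell^2([0,1])$ with nonseparable range.

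For $X=\ell^p(I)$ with $1<p<2$, we have $X^*=\ell^q(I)$ with $q>2$. By Pitt's theorem, every bounded operator from $\ell^q(I)$ into a Hilbert space is compact, and so has separable range. ∎
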